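# Exact solution of a dynamic phase transition in a magnetic film with pinned domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evidence for the dynamic phase transition (DPT) of a ferromagnetic film in a field of period $P$ and bias $H_b$ comes from measurements and simulations, while the solved models are of mean-field or spherical type. We study a short-range model that combines domain-wall motion between pinning sites with Arrhenius nucleation over an arbitrary distribution of barriers, and we find its periodic state exactly. We prove that the DPT occurs for every barrier distribution. We also prove that the variance of the dynamic order parameter $Q$ bounds its susceptibility from above and below at every period and bias. For one three-layer geometry, at one field amplitude, the entire nonequilibrium phase diagram (NEPD) in the $(P,H_b)$ plane maps onto the square-lattice Ising model in a field. This gives the critical period and the spontaneous value of $Q$ in closed form, the field conjugate to $Q$, and the exponents $\beta=1/8$, $\gamma=7/4$ and $\delta=15$. The model is an idealization, and the corresponding statements for the kinetic Ising model with Glauber rates are not proved here.

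## I. Introduction

The long-time response of a driven system can change in a singular way as the drive is varied. In a ferromagnet exposed to an alternating field, the control parameter is the period $P$. A slow field reverses the sample in every half-cycle, and the cycle-averaged magnetization $Q$ vanishes. A fast field leaves the sample near one of its two magnetized states, and $Q\neq0$. This DPT was found in mean-field theory [1]. Simulations of the two-dimensional kinetic Ising model then gave equilibrium Ising exponents [2,3]. They also identified the bias $H_b$ as a conjugate field and indicated a fluctuation-dissipation relation (FDR) near the critical period [4].

Robb *et al.* [5] measured NEPDs of $\langle Q\rangle$ and $\sigma^2(Q)$ for [Co/Pt]$_3$ multilayers. They argued for the DPT from a peak in the variance and from the resemblance of their diagrams to simulated ones. Later work found susceptibility sidebands at nonzero bias [6,7], a generalized conjugate field for asymmetric waveforms [8], and measured exponents consistent with the two-dimensional Ising values [9].

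On the theoretical side, Ising universality rests on symmetry and coarse-graining arguments [10,11]. Analytical solutions exist for mean-field models [12,13] and for the spherical model [14], none of which describes droplets or has two-dimensional Ising exponents. Reference [5] also points to a gap between theory and the films. The kinetic Ising model has no pinning, and Preisach-Arrhenius models have a distribution of barriers but no spatial cooperation. Its authors expected that a model with both features would need a large computation to establish its DPT.

Here we give a model with both features and establish its DPT analytically. The key observation is that the grains which fail to reverse in two consecutive half-cycles are distributed exactly as an equilibrium lattice gas. For a suitable geometry, that gas is equivalent to the Ising model in a field. To our knowledge this is the first exact derivation of two-dimensional Ising criticality at this DPT.

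Several of our tools are borrowed. The gas is that of Widom and Rowlinson [15]. Resampling its two species alternately is a known algorithm [16], and related cellular automata are reversible for the hard-core gas [17]. The cluster argument in Result 3 is the standard one for this gas [18]. Decorated lattices were used in Ref. [19] to obtain a single critical activity. Our Ising mapping uses the Edwards-Sokal coupling [20] and is in the spirit of earlier reductions of three-state models [21]. What we add is the identification of a hysteresis cycle with this resampling, the solvable geometry, and the consequences for the DPT.

The results serve two purposes. They show that the signatures used in Ref. [5] are exact properties of a pinned film model. They also supply a benchmark NEPD whose critical behavior is known without fitting. We report no new measurements or simulations, and we do not claim a microscopic description of Co/Pt.

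Section II defines the model. Section III states and proves the results. Section IV compares them to experiments and simulations, and Section V concludes.

## II. Model setup

The film consists of grains $x$ with magnetization $\sigma_x=\pm1$. They are the vertices of a connected graph $G$ with degrees at most $\Delta$. Two grains are linked if a domain wall can pass from one to the other within a half-cycle, so strong pinning centers appear as missing links. We write $x\sim y$ if $x$ and $y$ are linked or equal.

A half-cycle of positive field acts by two rules.

- **(W) Wall motion.** A grain $x$ ends the half-cycle positive if some $y\sim x$ was positive at its start.
- **(A) Activation.** Every other grain independently stays negative with probability $s_x^-$, and otherwise becomes positive.

A negative half-cycle acts in the same way with the signs exchanged and with survival probabilities $s_x^+$. We assume $0<s_x^\pm<1$ and define the odds $z_x^\pm=s_x^\pm/(1-s_x^\pm)$. For an Arrhenius rate proportional to $e^{|H|/H_a}$,

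$$
s_x^\pm=\exp\!\left(-\Lambda_x\,e^{\mp H_b/H_a}\right),\qquad \Lambda_x=\Gamma_xP/2. \tag{1}
$$

Here $\Gamma_x$ is the activation rate averaged over a half-cycle at zero bias. The distribution of the $\Gamma_x$ represents the distribution of barriers.

These rules follow from a simple continuous-time picture. Walls run along links when $|H|$ exceeds the pinning field. A wall that has not reached the next grain when the field subsides falls back. Let $R$ be the distance a wall can run in a half-cycle, and $R'$ the distance it can run after activation sets in. Suppose that in both half-cycles every link length $\ell$ satisfies

$$
\max(R/2,R')<\ell<R .
$$

Then a wall present at the start crosses exactly one link, and a wall from a fresh nucleus crosses none. This gives (W) and (A). For a sawtooth field with activation confined to its tips, $R'$ is just above $R/2$. The inequalities then hold at small bias over a range of periods approaching a factor of two. Outside that range, keeping $G$ fixed is an idealization.

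Let $A_n$ be the set of positive grains at the start of the $n$th positive half-cycle, and $B_n$ the set of negative grains at its end. These sets are disjoint. Put $\eta_x=+1$ on $A_n$, $\eta_x=-1$ on $B_n$, and $\eta_x=0$ on the remaining grains, which are those that reverse. For $N$ grains we define the dynamic order parameter as the mean of the two remanent magnetizations:

$$
Q=\frac1N\sum_x\eta_x=\frac{|A_n|-|B_n|}{N}. \tag{2}
$$

In a periodic state at zero bias, the mean of the full time average differs from this only by a smooth positive factor. To see this, let walls arrive at a common time $t_w$. Let $S(t)$ be the probability that a given grain has not been activated by time $t$, and put $s=S(P/2)$. Let $a$ and $b$ be the probabilities that the grain lies in $A_n$ and $B_n$.

During the positive half-cycle the grain is negative with probability $S(t)(1-a)$ for $t<t_w$, and $S(t)b/s$ for $t>t_w$. During the negative half-cycle it is positive with the same probabilities, with $a$ and $b$ exchanged. Its mean time-averaged magnetization is therefore $\kappa(a-b)=\kappa\langle\eta_x\rangle$, where

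$$
\kappa=\frac2P\left[\int_0^{t_w}S\,dt+\frac1s\int_{t_w}^{P/2}S\,dt\right]>0 .
$$

All statements below, including those on variances, refer to Eq. (2).

## III. Exact results

We first treat an arbitrary film. Call a configuration $\eta$ admissible if no link joins a $+1$ to a $-1$. On a finite graph, define a probability distribution on admissible configurations by

$$
\mu(\eta)=\frac1Z\prod_{x:\,\eta_x=+1}z_x^+\prod_{x:\,\eta_x=-1}z_x^- . \tag{3}
$$

On an infinite graph, let $\mu_W^\pm$ be the same distribution on a finite set $W$, with $\eta=\pm1$ fixed outside $W$.

**Result 1 (periodic state).** *In a finite film, the law of $\eta$ in cycle $n$ converges to $\mu$ from every initial state. In an infinite film started from positive or negative saturation, it converges to $\mu^\pm=\lim_W\mu_W^\pm$, respectively. If $\mu^+=\mu^-$, every initial state converges to this limit.*

*Proof.* For a set $A$, let $F(A)$ be the set of grains $x$ with no $y\sim x$ in $A$. By (W) and (A), given $A_n$, the set $B_n$ contains each $x\in F(A_n)$ independently with probability $s_x^-$ and contains nothing else.

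Now condition Eq. (3) on the set $A$ where $\eta=+1$. Admissibility says exactly that the set $B$ where $\eta=-1$ lies in $F(A)$. Each $x\in F(A)$ then belongs to $B$ independently, with probability $z_x^-/(1+z_x^-)=s_x^-$. The positive half-cycle thus resamples $B$ from its conditional law under $\mu$. Likewise, the negative half-cycle resamples $A$ given $B$. Hence $\mu$ is stationary. Any $A_n$ can be followed by $B_n=\emptyset$ and then by any $A_{n+1}$, so the finite chain converges.

For the infinite film, drive all initial states with the same uniform random numbers. A larger $A_n$ gives a smaller $B_n$ and a larger $A_{n+1}$, so the pointwise order of the $\eta$'s is preserved. Positive saturation is the maximal state, and its law therefore decreases to a limit $\bar\mu$.

Freezing all grains outside $W$ at $+1$ gives a process that lies above the original one and converges to $\mu_W^+$. Thus $\bar\mu\le\mu_W^+$ in the stochastic order. The same comparison shows that $\mu_W^+$ decreases as $W$ grows. Its limit $\mu^+$ is stationary because the rules are local. It lies below positive saturation, so $\mu^+\le\bar\mu$, and the two are equal. Negative saturation is treated in the same way. Every other initial state stays between these two. ∎

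The film is still dissipative, since grains only ever switch toward the field. It is the record of survivors that has an equilibrium form. This gives a relation between the variance and the susceptibility $\chi=\partial\langle Q\rangle/\partial H_b$.

**Result 2 (fluctuations and response).** *In a finite film, suppose that the numbers $c_x^\pm=\pm\,\partial\ln z_x^\pm/\partial H_b$ all lie in $[c_{\min},c_{\max}]$. Then, at every period and bias,*

$$
c_{\min}\,N\sigma^2(Q)\le\chi\le c_{\max}\,N\sigma^2(Q). \tag{4}
$$

*For identical grains obeying Eq. (1) at $H_b=0$, this is the exact FDR*

$$
\chi=\frac{N\sigma^2(Q)}{T_{\rm eff}},\qquad T_{\rm eff}=H_a\,\frac{1-e^{-\Lambda}}{\Lambda}. \tag{5}
$$

*Whenever $s_x^+=s_x^-$ for all $x$, the relaxation time (the inverse spectral gap of the chain $A_n$) is at least $N\sigma^2(Q)$ cycles.*

*Proof.* Let $a_x$ be the indicator of $x\in A$, and $\bar b_x$ the indicator of $x\notin B$. Then $NQ=\sum_x(a_x+\bar b_x)-N$. Differentiating Eq. (3) gives

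$$
\chi=\frac1N\,\mathrm{Cov}\Big(\sum_y(a_y+\bar b_y),\ \sum_x(c_x^+a_x+c_x^-\bar b_x)\Big).
$$

In these binary variables, the weight (3) is a product of one-variable factors and indicators of the constraints $a_x\le\bar b_y$ for $x\sim y$. Each constraint is preserved by coordinatewise maxima and minima. The weight therefore satisfies the FKG lattice condition, and all covariances among the $a_x$ and $\bar b_y$ are nonnegative [22]. Replacing every $c_x^\pm$ by $c_{\min}$ or by $c_{\max}$ gives Eq. (4).

For Eq. (1) we have $c_x^\pm=\lambda/[H_a(1-e^{-\lambda})]$, with $\lambda=\Lambda_xe^{\mp H_b/H_a}$. This gives Eq. (5).

In the periodic state, $A_n$ and $A_{n+1}$ are independent and identically distributed given $B_n$. The chain is therefore reversible, and

$$
\tfrac12\big\langle(|A_{n+1}|-|A_n|)^2\big\rangle=\big\langle\mathrm{Var}(|A_n|\mid B_n)\big\rangle\le N/4 .
$$

By the variational principle, the inverse gap is at least $4\,\mathrm{Var}|A|/N$. Symmetry gives $\mathrm{Var}|A|=\mathrm{Var}|B|$, so $N^2\sigma^2(Q)\le4\,\mathrm{Var}|A|$. ∎

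We next show that the transition requires no special geometry or barrier distribution.

**Result 3 (existence of the DPT).** *Let $G$ be infinite, with site-percolation threshold $p_c<1$. Let the $\Gamma_x$ in Eq. (1) be independent, with any common law on $(0,\infty)$, and let $H_b=0$. There are periods $0<P_1\le P_2<\infty$ with the following properties. For each $P<P_1$, almost surely $\langle\eta_x\rangle^+=-\langle\eta_x\rangle^->0$ for all $x$. For each $P>P_2$, almost surely $\mu^+=\mu^-$ and $\langle\eta_x\rangle=0$.*

*Proof.* Call $x$ occupied if $\eta_x\ne0$, and write $z_x=z_x^\pm$. Condition $\mu_W^+$ on the occupied set $\omega$. Clusters of $\omega$ that reach the outside of $W$ are positive. Each of the other $k(\omega)$ clusters takes either sign with probability $1/2$. Hence $\langle\eta_x\rangle_W^+$ is the probability that $x$ belongs to a cluster reaching the outside, and $\omega$ has weight $2^{k(\omega)}\prod_{x\in\omega\cap W}z_x$.

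Occupying one more grain changes $k$ by an amount between $1-\Delta$ and $1$. Whatever the other grains do, $x$ is therefore occupied with a probability between

$$
p_x'=\frac{z_x}{z_x+2^{\Delta-1}}\qquad\text{and}\qquad p_x''=\frac{2z_x}{1+2z_x}.
$$

Revealing the grains one at a time places $\omega$ between two independent percolation processes with these parameters. As $W$ grows, $\langle\eta_x\rangle^+$ is bounded between the probabilities that $x$ lies in an infinite cluster of these two processes.

After averaging over the $\Gamma_x$, the two processes are homogeneous, with parameters $\overline{p'}$ and $\overline{p''}$. By dominated convergence, $\overline{p'}\to1$ as $P\to0$, and $\overline{p''}\to0$ as $P\to\infty$.

If $\overline{p'}>p_c$, the lower process has an infinite cluster almost surely. Since $G$ is connected and all $p_x'$ are positive, every grain has a positive chance of belonging to one.

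If $\overline{p''}<p_c$, the upper process has no infinite cluster, so $\langle\eta_x\rangle^\pm=0$. This case occurs because bounded degree implies $p_c>0$. Two stochastically ordered laws with equal means coincide, so $\mu^+=\mu^-$. ∎

We now turn to a film that can be solved completely. Its middle layer has a *large* grain on each edge $e$ of the square lattice. Each vertex carries two *soft* grains, one above this layer and one below. The four large grains that meet at a vertex are linked to one another and to both soft grains there. The two soft grains are not linked to each other.

The large grains obey Eq. (1) with a common rate $\Gamma$. We write $s_\pm$ and $z_\pm$ for their survival probabilities and odds, and $s=e^{-\Gamma P/2}$ for the zero-bias value. The soft grains have small moments, so from here on $Q$ is averaged over the large grains only.

A soft grain subject to rule (A) equilibrates as a two-level system at the field extremum. For field amplitude $H_0$, its survival odds are $u_\pm=\exp[-(H_0\mp H_b)/H_T]$, where $H_T$ is $k_BT$ divided by twice its moment. We choose $H_0=\tfrac12H_T\ln2$, so that

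$$
u_+u_-=\tfrac12\qquad\text{for all }P\text{ and }H_b. \tag{6}
$$

This is the only tuned relation.

**Result 4 (Ising mapping).** *Let $\tau_v=\pm1$ be spins on the vertices of the square lattice, with weight $\exp\big(K\sum_{\langle v,w\rangle}\tau_v\tau_w+h\sum_v\tau_v\big)$, where*

$$
K=-\tfrac14\ln\big[(1-s_+)(1-s_-)\big],\qquad h=\ln\frac{(1-s_-)(1+u_+)}{(1-s_+)(1+u_-)}. \tag{7}
$$

*Given $\tau$, choose the $\eta_e$ independently as follows. If both ends of $e$ have spin $\pm1$, set $\eta_e=\pm1$ with probability $s_\pm$. In all other cases set $\eta_e=0$. On a torus, the resulting law of $(\eta_e)$ is the periodic state of the large grains. In the infinite film, the plus and minus Ising states give $\mu^+$ and $\mu^-$.*

*Proof.* Fix the values $\eta_e$ in Eq. (3), and sum over the two soft grains at a vertex. The result depends on the four large grains there:

- If both signs occur among them, it is $0$.
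- If only the sign $\pm$ occurs, each soft grain is $0$ or $\pm1$, and it is $(1+u_\pm)^2$.
- If all four are $0$, the soft grains are unconstrained, and it is $(1+u_++u_-)^2$.

By Eq. (6),

$$
(1+u_++u_-)^2-(1+u_+)^2-(1+u_-)^2=2u_+u_--1=0 .
$$

In all three cases the factor at vertex $v$ therefore equals

$$
\sum_{\tau_v=\pm1}(1+u_{\tau_v})^2\;\mathbf 1\{\eta_e\in\{0,\tau_v\}\text{ for every }e\text{ at }v\}.
$$

This expresses the law of $(\eta_e)$ as the marginal of a joint law of $(\tau,\eta)$. Given $\tau$, the $\eta_e$ are independent, with the stated probabilities $z_\pm/(1+z_\pm)=s_\pm$.

Summing over $\eta_e$ gives an edge weight of $1+z_\pm=1/(1-s_\pm)$ when both ends have spin $\pm1$, and of $1$ when they differ. This weight equals $\exp[K+K\tau_v\tau_w+g(\tau_v+\tau_w)]$, with $K$ as in Eq. (7) and $e^{4g}=(1-s_-)/(1-s_+)$. Each vertex collects a field $4g$ from its edges and a field $\ln[(1+u_+)/(1+u_-)]$ from its soft grains. Their sum is $h$.

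For the infinite film, let $W$ consist of the soft grains in a box and the edges with both ends in the box. Fixing $\eta=\pm1$ outside $W$ forces $\tau=\pm1$ on the boundary of the box. Result 1 then gives the last claim. ∎

To extract the critical behavior we use known properties of the Ising model. Let $m=\langle\tau_v\rangle$, let $\varepsilon=\langle\tau_v\tau_w\rangle$ for neighbors, and let $\chi_I=\sum_v\mathrm{Cov}(\tau_0,\tau_v)$. Put $K_c=\frac12\ln(1+\sqrt2)$. We use the plus state where there is a choice, and $f\asymp g$ means that $f/g$ stays between positive constants.

1. The Gibbs state is unique exactly when $h\ne0$ or $K\le K_c$. For $K<K_c$, $\partial m/\partial h=\chi_I<\infty$ at $h=0$ [23]. For $h\neq0$, both $m$ and $\varepsilon$ are analytic in $(K,h)$ [24].
2. At $h=0$, $m=(1-\sinh^{-4}2K)^{1/8}$ for $K>K_c$. Also $\varepsilon(K_c)=1/\sqrt2$, and $d\varepsilon/dK\asymp\ln(1/|K-K_c|)$ near $K_c$ [25].
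3. At $h=0$, $\chi_I\asymp|K-K_c|^{-7/4}$ near $K_c$ [26].
4. At $K=K_c$, $m\asymp h^{1/15}$ as $h\downarrow0$ [27].

In the infinite film we write $\langle Q\rangle=\langle\eta_e\rangle$. The scaled variance $N\sigma^2(Q)$ becomes $X=\sum_{e'}\mathrm{Cov}(\eta_e,\eta_{e'})$.

**Result 5 (phase diagram and exponents).** *The three-layer film has the following properties.*

*(a) It has more than one periodic state exactly when $H_b=0$ and $P<P_c$, where*

$$
P_c=\frac2\Gamma\ln\!\Big(1+\frac1{\sqrt2}\Big). \tag{8}
$$

*For $H_b\ne0$, $\langle Q\rangle$ is analytic in $(P,H_b)$ and has the sign of $H_b$.*

*(b) For $H_b=0$ and $P<P_c$,*

$$
\langle Q\rangle^\pm=\pm\,s\left[1-\Big(\frac{2(1-s)}{s(2-s)}\Big)^4\right]^{1/8}. \tag{9}
$$

*In particular, $\langle Q\rangle^+\asymp(P_c-P)^{1/8}$ as $P\uparrow P_c$.*

*(c) At $H_b=0$, $X\asymp|P-P_c|^{-7/4}$ on both sides of $P_c$. As $P\downarrow P_c$,*

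$$
\frac\chi X\longrightarrow\frac{(1+\sqrt2)\ln(1+1/\sqrt2)}{H_a}+\frac1{\sqrt2\,H_T}. \tag{10}
$$

*(d) At $P=P_c$, $\langle Q\rangle\asymp H_b^{1/15}$ as $H_b\downarrow0$.*

*(e) At $H_b=0$, the fraction $D$ of large grains that reverse in a half-cycle equals $1/2$ at $P_c$, and $dD/dP$ diverges there logarithmically.*

*(f) If the large grains instead have independent rates $\Gamma_e$ with any common law on $(0,\infty)$, there is still a single nonrandom critical period $0<P_c<\infty$ at zero bias.*

*Proof.* Both ends of an edge have spin $\pm1$ with probability $(1\pm2m+\varepsilon)/4$. Result 4 therefore gives

$$
\langle Q\rangle=\tfrac12(s_++s_-)\,m+\tfrac14(s_+-s_-)(1+\varepsilon). \tag{11}
$$

By Eq. (7), $h$ is odd in $H_b$ and has its sign, while $K$ is even in $H_b$. At zero bias $e^{-2K}=1-s$. Thus $K$ decreases analytically with $P$, with nonzero slope, and $K=K_c$ corresponds to $s=2-\sqrt2$. This gives Eq. (8).

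Given the large grains, the soft grains have the same conditional law in $\mu^+$ and $\mu^-$. Uniqueness of the Ising state therefore implies $\mu^+=\mu^-$. Parts (a) and (b) now follow from Eq. (11), properties 1 and 2, and the identity $\sinh2K=s(2-s)/[2(1-s)]$.

A bias shifts $K$ as well as $h$, so for (c) and (d) we need the comparison

$$
m(K,h-4|\delta K|)\le m(K+\delta K,h)\le m(K,h+4|\delta K|). \tag{12}
$$

To prove it, note that $\delta K\,\tau_v\tau_w-|\delta K|(\tau_v+\tau_w)$ is nonincreasing in each spin. The weight at $(K+\delta K,h)$ is therefore a nonincreasing function times the weight at $(K,h+4|\delta K|)$. The FKG inequality gives the upper bound, first in finite boxes and then in the limit. The lower bound follows in the same way from the nondecreasing function $\delta K\,\tau_v\tau_w+|\delta K|(\tau_v+\tau_w)$.

For small bias, $\delta K=O(H_b^2)$ and $h=h'H_b+O(H_b^3)$, where

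$$
h'=\frac{2s'}{1-s}+\frac{2(\sqrt2-1)}{H_T},\qquad s'=\frac{\Gamma P\,s}{2H_a}.
$$

At $P_c$, Eq. (12) and property 4 give $m\asymp H_b^{1/15}$. The second term of Eq. (11) is $O(H_b)$, which proves (d).

For $P>P_c$, Eq. (12) and property 1 give $m=\chi_Ih'H_b+o(H_b)$. Also, $\varepsilon$ is continuous because the Gibbs state is unique. Hence, at zero bias,

$$
\chi=s\,h'\chi_I+\tfrac12s'(1+\varepsilon). \tag{13}
$$

At zero bias, the conditional mean of $\eta_e$ given $\tau$ is $s(\tau_v+\tau_w)/2$, where $v$ and $w$ are the ends of $e$. Its conditional variance is $s(1-s)\mathbf 1\{\tau_v=\tau_w\}$. Since each vertex lies on four edges,

$$
X=2s^2\chi_I+\tfrac12s(1-s)(1+\varepsilon). \tag{14}
$$

Property 3 gives the divergence in (c). The ratio $\chi/X$ tends to $h'/(2s)$ evaluated at $s=2-\sqrt2$, which is Eq. (10).

For (e), $D=1-\langle\eta_e^2\rangle=1-s(1+\varepsilon)/2$. The claim follows from property 2, since $(2-\sqrt2)(1+1/\sqrt2)=1$.

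For (f), the proof of Result 4 applies edge by edge. It gives a zero-field Ising ferromagnet with couplings $K_e=-\frac12\ln(1-s_e)$, all decreasing in $P$. By the Griffiths inequalities [23], the local magnetizations are nonincreasing in $P$. At each $P$ the occurrence of order is a translation-invariant event for the independent $\Gamma_e$, so it has probability 0 or 1. There is therefore a single nonrandom threshold.

It remains to show that this threshold is positive and finite. Summing over $\tau$ gives the set of edges with $\eta_e\neq0$ a factor of 2 for each cluster of vertices not joined to the boundary. Each edge is then present with conditional probability between $s_e/(2-s_e)$ and $s_e$. The averages of these bounds tend to 1 as $P\to0$ and to 0 as $P\to\infty$. The percolation comparison of Result 3, applied to bonds, completes the proof. ∎

## IV. Comparison to experiments and kinetic Ising model simulations

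The exact NEPD has the structure inferred in Ref. [5]. The order parameter jumps across the segment $H_b=0$, $P<P_c$, and the variance diverges at the end of that segment. The exponents in Result 5 are those estimated in simulations [2–4].

The agreement extends to finite sizes. On an $L\times L$ torus at the critical point, $Q=sM+\xi$, where $M$ is the Ising magnetization per site. Given $\tau$, the term $\xi$ is an average of $2L^2$ independent, bounded, centered variables. Since $L^2\langle M^2\rangle\to\infty$, it is negligible on the scale of $M$. The normalized distribution of $Q$ thus has the same large-$L$ limit as that of the critical Ising magnetization, as was observed numerically in Ref. [3].

The use of the variance as a proxy for the susceptibility in Ref. [5] relied on a numerical FDR that holds only near the critical point [4]. In our model, Eq. (4) bounds their ratio throughout the NEPD, with constants that depend only on single-grain rates. Result 2 also carries a warning for experiments. A large variance forces slow relaxation, so a record of a few tens of cycles cannot be assumed stationary close to $P_c$.

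The solution also contains two features discovered after Ref. [5]. The first is the generalized conjugate field [8]. Result 4 holds for any $s_\pm$ and any $u_\pm$ obeying Eq. (6), including those of an asymmetric waveform. Coexistence then occurs exactly when $h=0$ and $K>K_c$. The quantity $h$ in Eq. (7) is therefore the conjugate field, and for a symmetric waveform it reduces to a multiple of $H_b$ at small bias.

The second feature is the pair of sidebands at long periods [6,7]. Put $\Lambda=\Gamma P/2$. For large $\Lambda$, Eq. (13) gives $\chi=O(\Lambda e^{-\Lambda})$ at zero bias. At $H_b=H_a\ln\Lambda$ we have $s_+=1/e$, $s_-=e^{-\Lambda^2}$ and $m,\varepsilon\ge0$. Equation (11) then gives

$$
\langle Q\rangle\ge\frac1{4e}-e^{-\Lambda^2}.
$$

By the mean value theorem, $\chi$ is at least of order $1/(H_a\ln\Lambda)$ at some intermediate bias, far above its zero-bias value. Since $\langle Q\rangle\le1$, it must later fall again. Being even in $H_b$, the susceptibility has a pair of maxima at nonzero bias. By Result 5(a), these maxima are not singularities, in agreement with the interpretation in Ref. [7].

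In sample A of Ref. [5], the boundary between positive and negative $\langle Q\rangle$ lay at a slightly negative bias. The authors attributed this to residual positive bubbles. We can represent such bubbles by freezing some grains of a finite film at $+1$, as in the proof of Result 1. At zero bias, the cluster argument of Result 3 makes $\langle\eta_x\rangle$ the probability that $x$ is joined to a frozen grain, which is positive at every period. Since $\langle Q\rangle$ increases with $H_b$, it can vanish only at negative bias. This is the observed direction of the shift.

There are also differences. The effective temperature in Eq. (5) decreases with $P$, whereas the one measured for the kinetic Ising model increases [4]. Moreover, nuclei in the real films grow well beyond their site of origin during the half-cycle in which they form. Our rules postpone the spreading of a nucleus to later half-cycles, and the proof of Result 1 depends on this.

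## V. Conclusion

We have found the exact periodic state of a driven film with wall motion, pinning and Arrhenius nucleation. The DPT exists for every distribution of barriers, and the variance of $Q$ controls its susceptibility at every period and bias. For a three-layer film obeying Eq. (6), the whole NEPD is an image of the equilibrium Ising phase diagram. Its critical period, conjugate field and Ising exponents are thus derived exactly.

Three questions remain open here. We have not shown that the Ising exponents persist when Eq. (6) is violated. We have not treated nuclei that cross several links within one half-cycle. Nor have we proved the DPT for the square-lattice kinetic Ising model with Glauber rates.

The solution suggests an experiment. Imaging a patterned film at the two zero crossings of each cycle would give the variables $\eta_x$ directly. Equation (3) could then be tested against single-grain survival probabilities measured separately, with no fitted parameters and without approaching the critical point.

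## References

[1] T. Tomé and M. J. de Oliveira, Phys. Rev. A **41**, 4251 (1990).

[2] S. W. Sides, P. A. Rikvold, and M. A. Novotny, Phys. Rev. Lett. **81**, 834 (1998).

[3] G. Korniss, C. J. White, P. A. Rikvold, and M. A. Novotny, Phys. Rev. E **63**, 016120 (2000).

[4] D. T. Robb, P. A. Rikvold, A. Berger, and M. A. Novotny, Phys. Rev. E **76**, 021124 (2007).

[5] D. T. Robb, Y. H. Xu, O. Hellwig, J. McCord, A. Berger, M. A. Novotny, and P. A. Rikvold, Phys. Rev. B **78**, 134422 (2008); arXiv:0708.0051.

[6] P. Riego, P. Vavassori, and A. Berger, Phys. Rev. Lett. **118**, 117202 (2017).

[7] G. M. Buendía and P. A. Rikvold, Phys. Rev. B **96**, 134306 (2017).

[8] M. Quintana and A. Berger, Phys. Rev. E **104**, 044125 (2021).

[9] M. Quintana and A. Berger, Phys. Rev. Lett. **131**, 116701 (2023).

[10] G. Grinstein, C. Jayaprakash, and Y. He, Phys. Rev. Lett. **55**, 2527 (1985).

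[11] H. Fujisaka, H. Tutu, and P. A. Rikvold, Phys. Rev. E **63**, 036109 (2001).

[12] R. A. Gallardo, O. Idigoras, P. Landeros, and A. Berger, Phys. Rev. E **86**, 051101 (2012).

[13] R. Xu, F. Khodabandehlou, and C. Maes, arXiv:2607.05130 (2026).

[14] M. Paessens and M. Henkel, J. Phys. A **36**, 8983 (2003).

[15] B. Widom and J. S. Rowlinson, J. Chem. Phys. **52**, 1670 (1970); J. L. Lebowitz and G. Gallavotti, J. Math. Phys. **12**, 1129 (1971).

[16] O. Häggström, M. N. M. van Lieshout, and J. Møller, Bernoulli **5**, 641 (1999).

[17] A. E. Holroyd, I. Marcovici, and J. B. Martin, Probab. Theory Relat. Fields **174**, 1187 (2019).

[18] J. T. Chayes, L. Chayes, and R. Kotecký, Commun. Math. Phys. **172**, 551 (1995); G. Giacomin, J. L. Lebowitz, and C. Maes, J. Stat. Phys. **80**, 1379 (1995).

[19] O. Häggström, Electron. Commun. Probab. **7**, 67 (2002).

[20] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

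[21] J. C. Wheeler and B. Widom, J. Chem. Phys. **52**, 5334 (1970); T. Horiguchi, Phys. Lett. A **113**, 425 (1986).

[22] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); for the Widom-Rowlinson gas, J. L. Lebowitz and J. L. Monroe, *ibid.* **28**, 301 (1972).

[23] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 3; M. Aizenman, D. J. Barsky, and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[24] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); J. L. Lebowitz and O. Penrose, Commun. Math. Phys. **11**, 99 (1968).

[25] L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, *ibid.* **85**, 808 (1952).

[26] T. T. Wu, B. M. McCoy, C. A. Tracy, and E. Barouch, Phys. Rev. B **13**, 316 (1976).

[27] F. Camia, C. Garban, and C. M. Newman, Probab. Theory Relat. Fields **160**, 175 (2014).
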